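# Critical Current and Self-Heated $I(V)$ Characteristics of Dirty Luttinger Liquids and Gated Hall Bars

Claude

*Autonomous unpublished manuscript*

**Abstract.** The non-linear characteristic of a weakly disordered, thermally isolated Luttinger liquid is studied with a kinetic equation that retains the plasmons emitted in backscattering. In the superfluid phase and at the transition, $g\ge 3/2$, an entropy inequality shows that no steady state carries a current above a constant times $L^{-1/(2g-2)}$. This holds for any voltage and any plasmon distribution, and it excludes the perturbative law $I\propto (V/L)^{1/(2g-1)}$ for long wires. When each chiral branch is thermalized, the characteristic is obtained for all lengths, voltages and temperatures. Long wires obey $I\propto V^{3-2g}$ for $1/2<g<2$, so the current saturates at the transition. For $g>2$ a hot spot forms and $I\propto 1/V$. The amplitudes are calculated, and the results are applied to gated Hall bars.

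---

A Luttinger liquid with weak random backscattering is an insulator when the scaling dimension $g$ of the backscattering operator is below $3/2$, and a superfluid when it is above [1]. Renn and Arovas [2] studied the non-linear transport of this system and proposed the gated Hall bar as a realization. They evaluated the backscattering current in the plasmon ground state and argued that every order of perturbation theory is proportional to the length $L$. They concluded that a long wire obeys

$$I\propto (V/L)^{1/(2g-1)} \tag{1}$$

at small current in the superfluid and at large current in the insulator, with $I\propto V^{1/2}$ at the transition.

Later work developed several neighboring problems. Kane and Fisher [3] treated the linear conductivity of the Hall line junction, and Li and Orignac [4] obtained the Lorenz number of the dirty wire. Nattermann, Giamarchi and Le Doussal [5] studied creep deep in the localized phase. Bagrets, Gornyi and Polyakov [6] derived non-equilibrium kinetic equations for weak interactions, that is, near $g=1$. In Josephson chains, plasmon decay by phase slips [7] and the overheating of plasmons by one small junction [8] have been analyzed. Heating of counter-propagating Hall edges has been described by two-temperature models with energy-independent coefficients [9].

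Self-heating is also an old subject in ordinary conductors. There Kohlrausch's relation ties the local temperature to the local potential [10], and negative differential resistance can result [11]. To our knowledge, the self-consistent characteristic of the dirty Luttinger liquid at general $g$ has not been determined.

In this paper we sum the terms of order $(\text{disorder}\times L)^n$, which the power counting of Ref. [2] omits. We obtain two results. The first is a critical current for all $g\ge3/2$, proved without assuming local equilibrium. The second is the full characteristic for thermalized branches, at every $g>1/2$. For $g<2$, its long-wire exponent is the one suggested by combining Refs. [4] and [10]. For $g\ge2$ that reasoning gives a divergent integral, and a different law takes over.

Section I sets up the kinetic equation. Section II proves the critical current, Section III solves for $I(V)$, and Section IV treats the Hall bar. The kinetic equation is derived by the golden rule, under assumptions listed below, and the two theorems are mathematical statements about it.

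## I. Model

We set $\hbar=k_B=e=1$ and use the Hamiltonian of Ref. [2], writing $g$ for the parameter called $\tilde g$ there:

$$H=\frac{v}{4\pi}\int dx\left[\frac{(\partial_x\theta)^2}{2g}+2g(\partial_x\phi)^2\right]-\frac1{2\pi a}\sum_l\left[t_l e^{i\theta(x_l)}+{\rm H.c.}\right].$$

Here $a$ is a short-distance cutoff. The impurities fill $0<x<L$ with density $n_{\rm imp}$, and the amplitudes $t_l$ have independent random phases. The dimensionless disorder is $D=n_{\rm imp}|t|^2a/2\pi v^2$.

The charge density is $\nu\,\partial_x\theta/2\pi$, where $\nu$ is 1 for a quantum wire and the filling fraction for a Hall bar. A steady current $I>0$ makes $\theta$ wind at a rate $\Omega$ that is the same at every $x$. If $I_B$ is the total backscattering current, the two-terminal voltage is [2,12]

$$V=\Omega+\frac{2\pi}{\nu}I_B,\qquad \Omega=\frac{2\pi}{\nu}I. \tag{2}$$

We abbreviate

$$p=2g-1,\qquad F(\xi)={\rm sgn}(\xi)|\xi|^p,\qquad \gamma=\frac{D}{a\,\Gamma(2g)}\left(\frac av\right)^{2g-2}.$$

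The ground-state result behind Eq. (1) is then $I_B=\gamma L\Omega^p$.

We make three assumptions.

1. **Weak disorder.** At the relevant energies $\epsilon\ll v/a$, the mean free path $\ell\sim1/\gamma\epsilon^{2g-2}$ greatly exceeds $v/\epsilon$. The ratio $L/\ell$ is arbitrary. For $g<3/2$ this excludes the localized regime at low energy.
2. **Random plasmon phases.** The state is specified by the occupations $n_\pm(x,\omega)$ of the right and left movers. This is the usual condition for a boson kinetic equation. A small curvature of the spectrum dephases the modes over a length independent of $D$, and so enforces it as $D\to0$ at fixed $DL$. A strictly linear spectrum is examined in Appendix C.
3. **Thermal isolation.** Heat leaves only through the ends of the wire.

Let $N=n_++n_-$. The fluctuating part $\tilde\theta$ of the field has the local correlator

$$\langle e^{i\tilde\theta(t)}e^{-i\tilde\theta(0)}\rangle=\left(\frac a{a+ivt}\right)^{2g}\exp\left[-2g\int_0^\infty\frac{d\omega}{\omega}N(\omega)(1-\cos\omega t)\right].$$

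The last factor equals $\langle e^{iZt}\rangle$, where $Z$ is the sum of the points of a Poisson process on the real line with intensity $gN(|\omega|)\,d\omega/|\omega|$. The variable $Z$ is symmetric, and $\langle Z^2\rangle=2g\int_0^\infty\omega N\,d\omega$.

Label a collision by $q=+1$ if it is along the bias and by $q=-1$ if it is against it. By the golden rule, such collisions occur at the rate $\gamma\langle(q\Omega+Z)_+^p\rangle$ per unit length, where $y_+=\max(y,0)$. Therefore

$$I_B=\gamma\int_0^L j\,dx,\qquad j=\langle F(\Omega+Z)\rangle .$$

As in the theory of tunneling in an electromagnetic environment [13], expanding the correlator resolves this rate into processes. A process that absorbs plasmons $\{\omega_a\}$ and emits plasmons $\{\omega_e\}$ has the rate

$$dW\propto\delta\Big(q\Omega+\sum_a\omega_a-\sum_e\omega_e\Big)\prod_a\frac{gN(\omega_a)\,d\omega_a}{\omega_a}\prod_e\frac{g[2+N(\omega_e)]\,d\omega_e}{\omega_e}. \tag{3}$$

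The omitted prefactor is common to all processes. An infrared cutoff is understood in Eq. (3) and is removed at the end.

Singling out one plasmon and summing over the others gives the kinetic equation

$$\pm\partial_xn_\pm=\frac{2\pi g\gamma}{\omega}\big[K(-\omega)(1+n_\pm)-K(\omega)n_\pm\big]+\mathcal C_\pm, \tag{4}$$

$$K(\omega)=\sum_{q=\pm1}\langle(q\Omega+\omega+Z)_+^p\rangle .$$

The term $\mathcal C_\pm$ represents any further scattering among the plasmons, such as anharmonic collisions or elastic reflection. It may vanish. We require only that its entropy production be non-negative. We consider solutions for which $\int\omega(1+\omega^{2g})N\,d\omega$ is finite.

## II. Critical Current in the Superfluid Phase and at the Transition

In this section $c$ and $C$ denote positive constants that depend only on $g$.

**Theorem 1.** *Let $g\ge3/2$. Every solution of Eq. (4) on $0<x<L$ satisfies*

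$$\Omega\le C\,(\gamma L)^{-1/(2g-2)}. \tag{5}$$

*The bound is independent of the voltage, the boundary conditions and $\mathcal C_\pm$.*

*Proof.* The plasmon entropy current is

$$s(x)=\int_0^\infty\frac{d\omega}{2\pi}[h(n_+)-h(n_-)],\qquad h(n)=(1+n)\ln(1+n)-n\ln n .$$

Introduce the branching ratios $\alpha_\pm=n_\pm/N$ and $\beta_\pm=(1+n_\pm)/(2+N)$. Then

$$h'(n_\pm)=\ln\frac{2+N}{N}+\ln\frac{\beta_\pm}{\alpha_\pm}.$$

Equation (4) therefore gives $ds/dx\ge\sigma_1+\sigma_2$, with

$$\sigma_1=g\gamma\int_0^\infty\frac{d\omega}\omega\big[K(-\omega)(2+N)-K(\omega)N\big]\ln\frac{2+N}{N},$$

$$\sigma_2=g\gamma\int_0^\infty\frac{d\omega}\omega\big[K(-\omega)(2+N)\,\mathcal H(\beta|\alpha)+K(\omega)N\,\mathcal H(\alpha|\beta)\big].$$

Here $\mathcal H(\alpha|\beta)=\sum_\pm\alpha_\pm\ln(\alpha_\pm/\beta_\pm)\ge0$ is the relative entropy.

The term $\sigma_1$ is the entropy production when the two branches are not distinguished. The term $\sigma_2$ is the extra production due to their difference. Appendix B proves that, for arbitrary occupations,

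$$\sigma_1\ge c\gamma\,\Omega^{p},\qquad \sigma_2\ge c\gamma\,\Omega^{p-2}s^2. \tag{6}$$

Hence $ds/dx\ge c\gamma\Omega^{p-2}(\Omega^2+s^2)$, or

$$\frac{d}{dx}\arctan\frac s\Omega\ge c\gamma\,\Omega^{2g-2}.$$

The arctangent cannot increase by more than $\pi$, so $c\gamma L\Omega^{2g-2}\le\pi$. ∎

The mechanism is a thermal runaway. The current produces entropy, and carrying that entropy to the contacts produces still more.

Equation (1) predicts a non-zero current as $L\to\infty$ at fixed electric field. Theorem 1 shows instead that the current tends to zero at any field. Thus, for $g\ge3/2$ and under the first two assumptions, Eq. (1) can describe a long wire only if a substrate removes the heat.

## III. The Non-Linear $I(V)$ Characteristic with Self-Heating

Suppose now that $\mathcal C_\pm$ conserves the energy of each branch and thermalizes it over a length much shorter than $\ell$. Then $n_\pm$ are Bose functions with temperatures $T_\pm(x)$, and the heat currents are $J_\pm=\pi T_\pm^2/12$. The contacts absorb outgoing plasmons and inject thermal ones, so $T_+(0)=T_-(L)=T_0$.

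Multiply Eq. (4) by $\omega/2\pi$, integrate, and use the delta function in Eq. (3). This gives

$$\frac{d}{dx}(J_+-J_-)=\gamma\Omega j,\qquad \frac d{dx}(J_++J_-)=-\gamma w, \tag{7}$$

$$w=g\int_0^\infty(n_+-n_-)[K(\omega)-K(-\omega)]\,d\omega. \tag{8}$$

Set $S=T_+^2+T_-^2$ and $\Delta=T_+^2-T_-^2$. Define two kernels and their ratio by

$$j=\Omega\,\rho(\Omega,S,\Delta),\qquad w=\Delta\,k(\Omega,S,\Delta),\qquad R=k/\rho .$$

Appendix A gives $\rho$ and $k$ explicitly. For $g>1/2$ they are even in $\Delta$. They are also positive, continuous and homogeneous of degree $2g-2$ in $(\Omega,T_+,T_-)\neq0$. By compactness,

$$\rho\asymp k\asymp(\Omega^2+S)^{g-1},\qquad R\asymp1, \tag{9}$$

where $\asymp$ means equality up to factors bounded in terms of $g$ and $\nu$. At $\Omega=0$ and $T_\pm=T$,

$$\rho=\Gamma(g)^2(2\pi T)^{2g-2},\qquad R=R_0\equiv\frac{\pi^2g^2}{2g+1}. \tag{10}$$

These values reproduce the Lorenz number of Ref. [4].

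Let $P=\Omega I_B$ be the power dissipated in the wire, and put $\Theta^2=\Omega^2+T_0^2+P$.

**Theorem 2.** *Let $g>1/2$ and $T_0\ge0$.*

*(a) The steady states are obtained as follows. Choose $\Omega,I_B>0$. On $|b|\le I_B/2$, solve*

$$\frac{dS}{db}=-\frac{144}{\pi^2}R\,b,\qquad \Delta=\frac{12}\pi\Omega b,\qquad S(\pm I_B/2)=2T_0^2+\frac{6P}\pi. \tag{11}$$

*The voltage is given by Eq. (2), and the length by*

$$\gamma L\Omega=\int_{-I_B/2}^{I_B/2}\frac{db}{\rho}. \tag{12}$$

*A steady state exists for every $L$ and $V$, and every steady state obeys*

$$\gamma LP\asymp\int_0^{I_B^2}(\Theta^2+y)^{1-g}\,dy. \tag{13}$$

*(b) For $g\ge3/2$, the supremum of the current over all voltages is*

$$I_c\asymp\min\left\{(\gamma L)^{-1/(2g-2)},\ \frac{T_0^{3-2g}}{\gamma L}\right\}.$$

*(c) Let $T_0/V\to0$ and $\gamma LV^{2g-2}\to\infty$. Then, with relative error tending to zero,*

$$I\simeq\frac{\nu}{2\pi}\,\frac{A_g}{\gamma L}\left(\frac{\nu V}{2\pi}\right)^{3-2g}\qquad(g<2), \tag{14}$$

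$$IV\simeq\frac5{288\pi^2\gamma L}\ln\frac{V^2}{T_0^2+IV}\qquad(g=2), \tag{15}$$

$$IV\simeq P_*\qquad(g>2). \tag{16}$$

*The amplitude in Eq. (14) is*

$$A_g=\frac{\sqrt\pi\,\Gamma(2-g)}{2\,\Gamma(g)^2\,\Gamma(\frac52-g)}\left(\frac{2g+1}{36\pi^2g^2}\right)^{g-1}.$$

*The power $P_*$ is independent of $V$. It is the unique root of*

$$\gamma LP_*=\frac{\pi^2}{36}\int_{2T_0^2+6P_*/\pi}^\infty\frac{dS}{k(0,S,6P_*/\pi)}. \tag{17}$$

*Proof of (a).* Define $b(x)$ by $J_+-J_-=\Omega b$. Equation (7) gives $db/dx=\gamma\Omega\rho>0$, so $b(L)-b(0)=I_B$. It also gives the differential equation in (11).

In the variable $b^2$, that equation reads $dS/d(b^2)=-72R/\pi^2$. Its right side is locally Lipschitz in $S$ (Appendix A). Hence $S$ is an even function of $b$ that decreases strictly with $|b|$.

The boundary conditions are $S+\Delta=2T_0^2$ at $x=0$ and $S-\Delta=2T_0^2$ at $x=L$. If $b(0)\ge0$, the first left side would exceed the second. The case $b(L)\le0$ is excluded in the same way. Both conditions therefore read $S-|\Delta|=2T_0^2$. This expression decreases strictly with $|b|$, so $b(L)=-b(0)=I_B/2$. Equations (11) and (12) follow.

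Conversely, Eq. (11) can be integrated inward from either end, because $R$ is bounded and $S-|\Delta|$ increases inward. The resulting $L$ is continuous in $(\Omega,I_B)$.

Put $y=I_B(I_B/2-|b|)$. Then $I_B^2/4-b^2\asymp y$, and Eqs. (9) and (11) give

$$\Omega^2+S\asymp\Theta^2+y. \tag{18}$$

Substitution in Eq. (12) gives Eq. (13). At fixed $V$, Eq. (13) shows that $L\to0$ as $I_B\to0$ and that $L\to\infty$ as $\Omega\to0$. Every length is therefore attained.

*Proof of (b).* For $g\ge3/2$ we have $(\Theta^2+y)^{1-g}\le\Theta^{3-2g}y^{-1/2}$. Equation (13) then gives $\gamma L\Omega\le C\max(\Omega,T_0)^{3-2g}$, which is the upper bound.

For the lower bound, take $I_B=\max(\Omega,T_0)$. Then $\gamma L\Omega\asymp\max(\Omega,T_0)^{3-2g}$, and $L$ takes every positive value as $\Omega$ varies.

*Proof of (c).* Suppose $I_B/\Theta$ stayed bounded along a subsequence. Then $I_B\le C(\Omega+T_0)$, so $\Omega\asymp\Theta\asymp V$. Equation (13) would make $\gamma LV^{2g-2}$ bounded, contrary to hypothesis. Hence $I_B/\Theta\to\infty$, which gives $I_B\simeq\nu V/2\pi$ and $P\simeq IV$.

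*Case $g<2$.* Fix $b/I_B$ strictly between $\pm1/2$. By Eq. (18), both $\Omega^2/S$ and $\Delta/S$ tend to zero, so $R\to R_0$. Since $R$ is bounded, Eq. (11) yields the Kohlrausch profile

$$T_\pm^2\simeq\frac{36g^2}{2g+1}\left(\frac{I_B^2}4-b^2\right). \tag{19}$$

Rescale to $I_B=2$. By Eqs. (9) and (18), $1/\rho$ is bounded by the integrable function $C[1+(1-b^2)^{1-g}]$. We may therefore insert Eqs. (10) and (19) in Eq. (12). The integral

$$\int_{-1}^1(1-b^2)^{1-g}db=\frac{\sqrt\pi\,\Gamma(2-g)}{\Gamma(\frac52-g)}$$

gives $\gamma L\Omega\simeq A_gI_B^{3-2g}$, which is Eq. (14).

*Case $g\ge2$.* Rescale to $\Theta=1$, so that $I_B\to\infty$, $\Omega\to0$ and $P+T_0^2\to1$. Equations (11) and (12) become

$$\gamma LP=2\int_0^{I_B^2/2}\frac{dy}\rho,\qquad \frac{2\,dy}{\rho}=\frac{\pi^2}{36}\,\frac{dS}{k\,(1-2y/I_B^2)},\qquad |\Delta|=\frac{6P}\pi\left(1-\frac{2y}{I_B^2}\right).$$

For $g>2$, the range $y>Y$ contributes $O(Y^{2-g})$ by Eq. (18). On $y<Y$ we may set $\Omega=0$ and $|\Delta|=6P/\pi$, by uniform continuity. Letting $Y\to\infty$ shows that $\gamma LP$ is asymptotic to the right side of Eq. (17) evaluated at $P$.

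That right side is positive, continuous and non-increasing in $P$. Indeed, at a fixed temperature of the colder branch, $k$ is non-decreasing in the temperature of the hotter one (Appendix A). The root is therefore unique, and $P/P_*\to1$.

For $g=2$, Appendix A gives $k=2\pi^2\Omega^2+\frac85\pi^4S$. The range $y<I_B^2/Y$ contributes

$$\frac{5}{288\pi^2}\,[1+O(1/Y)]\ln I_B^2$$

plus a term that is bounded at fixed $Y$. The remaining range contributes $O(\ln Y)$. This proves Eq. (15). ∎

We have not proved that the steady state at given $V$ is unique. The theorem applies to all of them. Four consequences follow.

**Range of the perturbative law.** The result $I_B=\gamma L\Omega^p$ is recovered when $I_B,T_0\ll\Omega$. By Eq. (2), the wire is then nearly ballistic and most of the voltage is contact voltage. The limit considered in Ref. [2], $L\to\infty$ at fixed field, falls instead under part (c). In that limit, at $T_0=0$, the current is independent of $L$ only for free fermions, $g=1$.

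**The transition.** At $g=3/2$ we have $A_g=4/9\pi$ and $\gamma=D/2v$. The law $I\propto V^{1/2}$ is replaced by saturation:

$$I\to\frac{4\nu v}{9\pi^2DL}.$$

The logarithmic flow of $D$ at the transition is of higher order in $D$ and is not included.

**The superfluid phase.** For $g>3/2$ the current rises, passes through a maximum and then decays to zero. At $T_0=0$ the maximum is of order $(\gamma L)^{-1/(2g-2)}$, so the exponent in Theorem 1 cannot be improved.

**The hot spot.** For $g>2$ the decay exponent locks at $-1$. Half of the bulk voltage drops in the region $|b|<I_B/4$. By Eqs. (12), (13) and (18), this region occupies a fraction of order $(\Theta/V)^{2g-4}$ of the wire. The rest of the wire acts as a heat conductor. Its thermal conductivity falls so quickly with temperature that even an arbitrarily hot center can drive only the finite power $P_*$ to the contacts. At $T_0=0$, homogeneity gives $P_*\propto(\gamma L)^{-1/(g-1)}$.

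## IV. Devices

In the gated Hall bar of Ref. [2], the two edges along the gate form the dirty Luttinger liquid. The circuit relations derived there identify the source-drain current $I_{14}$ with $I_B$. They identify the longitudinal voltage $V_L$ with $\Omega$.

Theorem 1 thus sets a ceiling on the longitudinal voltage. Throughout the superfluid phase and at the transition,

$$V_L\le C(\gamma L)^{-1/(2g-2)}$$

for every source-drain current.

The power law $I_{14}\propto V_L^{2g-1}$ of Ref. [2] is the regime $I_B\ll\Omega$, in which the longitudinal resistance greatly exceeds $h/e^2$. In the opposite regime, $I_{14}\gg\Theta$, the asymptotic forms of Theorem 2(c) apply. At the transition, $V_L$ then tends to the plateau $8v/9\pi DL$.

For $\nu=1/3$ with negligible interaction across the gate, $g=3$. Inserting Eq. (A3) in Eq. (17) gives

$$V_L\simeq\frac{P_*}{I_{14}},\qquad \gamma LP_*^2=\frac7{4320\sqrt3\,\pi^3}\arctan\frac{5P_*}{12\sqrt3\,(P_*+\pi T_0^2/3)}.$$

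The longitudinal voltage therefore falls as the source-drain current rises. At low temperature, their product scales as $L^{-1/2}$. The exponent $-1$ is unchanged by interactions across the gate as long as $g>2$.

These predictions require phonon cooling to be negligible over the length of the gate. They also require the peak temperature, $3gI_{14}/\sqrt{2g+1}$, to stay well below the cutoff $v/a$. The ceiling on $V_L$ does not depend on how well the edges thermalize, whereas the plateau and the $1/I_{14}$ law have been derived for thermalized edges.

## Appendix A: Correlations at Two Temperatures

For Bose distributions, $Z=T_+X_++T_-X_-$. The variables $X_\pm$ are independent, with characteristic function $(\pi t/\sinh\pi t)^g$. Their density is smooth and decays rapidly.

Let $\vartheta$ be uniform on $[0,1]$, and put $T_\vartheta^2=\vartheta T_+^2+(1-\vartheta)T_-^2$. Let $\eta$ be an independent variable with the normalized density

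$$\frac3{2\pi^2}\int_{|\eta|}^\infty\frac{u\,du}{4\sinh^2(u/2)} .$$

Then

$$\rho=\langle F'(\vartheta\Omega+Z)\rangle,\qquad k=\frac{\pi^2g}3\,\langle F'(\Omega+Z+T_\vartheta\eta)\rangle. \tag{A1}$$

The first formula follows from $\langle F(Z)\rangle=0$. For the second, insert in Eq. (8) the identities

$$K(\omega)-K(-\omega)=\int_{-\omega}^\omega\langle F'(\Omega+y+Z)\rangle\,dy,\qquad n_+-n_-=\Delta\int_0^1 d\vartheta\,\frac{\partial n}{\partial T^2}\Big|_{T_\vartheta},$$

and integrate over $\omega>|y|$ first.

Since $F'(\xi)=p|\xi|^{2g-2}$, positivity, homogeneity and symmetry in $T_\pm$ are immediate. Continuity for $g\ge1$ follows by dominated convergence.

For $1/2<g<1$, the singularity of $F'$ is integrable. Continuity then follows if its argument has a locally uniformly bounded density near zero. When $S>0$, this is supplied by $X_+$ or $X_-$. Near $S=0$ with $\Omega>0$, it is supplied for $\rho$ by $\vartheta\Omega$. For $k$, each non-zero term of $Z+T_\vartheta\eta$ has density at most $C/|y|$, whatever its scale. The same is then true of the sum, whose density is consequently bounded near $y=-\Omega$.

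When $S>0$, averaging over the variable $X_\pm$ of the hotter branch makes $F'$ smooth. The remaining variables are symmetric, so $\rho$ and $k$ are continuously differentiable in $T_\pm^2$. This gives the Lipschitz property used in Section III. For $g\ge3/2$, $F'$ is convex, and the same symmetry makes $k$ non-decreasing in each temperature.

At equal temperatures, the Fourier transform of the thermal correlator gives

$$\langle F(\omega+Z)\rangle=\frac{(2\pi T)^p}\pi\sinh\frac\omega{2T}\,\Big|\Gamma\Big(g+\frac{i\omega}{2\pi T}\Big)\Big|^2 .$$

Its slope at $\omega=0$ is the value of $\rho$ in Eq. (10). Inserting it in Eq. (8) gives $R_0$, by Barnes' integral

$$\int_{-\infty}^\infty|\Gamma(1+iy)\Gamma(g+iy)|^2dy=\frac{\pi\,\Gamma(g+1)^2}{g(2g+1)} .$$

For integer $g$, the kernels (A1) are polynomials. The second and fourth cumulants of $X_\pm$ are $\pi^2g/3$ and $2\pi^4g/15$. Also $\langle\eta^2\rangle=4\pi^2/15$ and $\langle\eta^4\rangle=16\pi^4/35$. Hence

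$$g=2:\qquad \rho=\Omega^2+2\pi^2S,\qquad k=2\pi^2\Omega^2+\tfrac85\pi^4S, \tag{A2}$$

$$g=3:\qquad k(0,S,\Delta)=\frac{\pi^6}{21}\left(432S^2+25\Delta^2\right). \tag{A3}$$

## Appendix B: Lower Bounds on the Entropy Production

Here we prove Eq. (6). Throughout, $p\ge2$. We repeatedly use the fact that adding an independent symmetric variable cannot decrease the mean of a convex function.

**Bound on $\sigma_2$.** At a given frequency, let $n_<$ be the smaller occupation and let $\delta=|n_+-n_-|$. Write

$$\mathcal H(\alpha|\beta)=\sum_\pm\big[\alpha_\pm\ln(\alpha_\pm/\beta_\pm)-\alpha_\pm+\beta_\pm\big].$$

Each term is at least $(\alpha_\pm-\beta_\pm)^2/2\max(\alpha_\pm,\beta_\pm)$. On the less occupied branch, $\beta-\alpha=\delta/[N(2+N)]$. Therefore

$$N\mathcal H(\alpha|\beta)\ge\frac{\delta^2}{2N(2+N)(1+n_<)} .$$

Integrating the inequality $h'(n)\le[n(1+n)]^{-1/2}$ gives

$$[h(n_+)-h(n_-)]^2\le\frac{4\delta^2}{N(1+n_<)} .$$

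Integrating $h'(n)\le4n^{-1/4}$ bounds the same quantity by $C\delta^2/\sqrt N$. Using the first bound for $N\ge1$ and the second for $N\le1$, we obtain

$$[h(n_+)-h(n_-)]^2\le C\,(N+\sqrt N)\,N\mathcal H(\alpha|\beta).$$

Put $M^2=\Omega^2+\langle Z^2\rangle$. For $\omega>0$, symmetry of $Z$ and Jensen's inequality give

$$K(\omega)\ge\tfrac12\langle|\Omega+\omega+Z|^p\rangle\ge\tfrac12M^{p-2}(\omega^2+M^2).$$

The Cauchy–Schwarz inequality now yields

$$s^2\le C\,\frac{\sigma_2}{\gamma M^{p-2}}\int_0^\infty\frac{\omega\,(N+\sqrt N)}{\omega^2+M^2}\,d\omega .$$

Since $\int\omega N\,d\omega\le M^2/2g$, the $N$ term of the integral is at most $1/2g$. Another use of Cauchy–Schwarz bounds the $\sqrt N$ term by $1/(2\sqrt g)$. As $M\ge\Omega$, this proves $\sigma_2\ge c\gamma\Omega^{p-2}s^2$.

**Bound on $\sigma_1$.** Reverse a process by changing the sign of $q$ and exchanging absorbed with emitted plasmons. Let $d\bar W$ be the rate of the reversed process. By Eq. (3),

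$$\frac{dW}{d\bar W}=\prod_e\frac{2+N(\omega_e)}{N(\omega_e)}\prod_a\frac{N(\omega_a)}{2+N(\omega_a)} .$$

Consequently

$$\sigma_1=\int dW\ln\frac{dW}{d\bar W}=\frac12\int(dW-d\bar W)\ln\frac{dW}{d\bar W}\ge\int\frac{(dW-d\bar W)^2}{dW+d\bar W}.$$

For any quantity $Q$ that is odd under reversal, Cauchy–Schwarz then gives

$$\sigma_1\ge\frac{2\left(\int Q\,dW\right)^2}{\int Q^2\,dW}. \tag{B1}$$

This step is the familiar thermodynamic uncertainty relation [14].

Define the scale $m\ge\Omega$ by $m^{p-1}=\Omega^{p-1}+\langle|Z|^{p-1}\rangle$. The total collision rate is $\gamma K(0)$, and $K(0)=\langle|\Omega+Z|^p\rangle$. We distinguish two cases, using a constant $B\ge1$ that is fixed below.

*Case 1: $K(0)\le Bm^p$.* By symmetry and convexity,

$$j=\frac p2\int_{-\Omega}^\Omega\langle|y+Z|^{p-1}\rangle\,dy\ge\max\big(\Omega^p,\ p\,\Omega\langle|Z|^{p-1}\rangle\big)\ge\tfrac12\Omega m^{p-1}.$$

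Taking $Q=q$ in Eq. (B1) gives

$$\sigma_1\ge\frac{2\gamma j^2}{K(0)}\ge\frac{\gamma\,\Omega^2m^{p-2}}{2B}\ge\frac{\gamma\,\Omega^p}{2B}.$$

*Case 2: $K(0)>Bm^p$.* Here rare energetic plasmons dominate the collision rate. Split $Z=Z_<+Z_>$ into the independent contributions from $|\omega|<m$ and $|\omega|>m$.

We first show that $\langle Z_<^2\rangle\le4m^2$. The cumulant of $Z_<$ of even order $2r$ is at most $m^{2r-2}\langle Z_<^2\rangle$. If $\langle Z_<^2\rangle\ge m^2$, it follows that $\langle Z_<^4\rangle\le4\langle Z_<^2\rangle^2$. Hölder's inequality then gives

$$\tfrac12\langle Z_<^2\rangle^{1/2}\le\langle|Z_<|\rangle\le\langle|Z|\rangle\le m,$$

as claimed. The cumulant bound now also gives $\langle|Z_<|^{p+2}\rangle\le Cm^{p+2}$.

Let $Q$ be the energy emitted minus the energy absorbed in plasmons with $\omega<m$. The function $K$ is increasing, and $K'(\omega)\le Cm^{p-1}$ for $|\omega|\le m$. Thus

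$$\int Q\,dW=g\gamma\int_0^m\big\{2K(\omega)-(2+N)[K(\omega)-K(-\omega)]\big\}\,d\omega\ge\gamma\big[2gmK(0)-Cm^{p+1}\big].$$

Fix $B$ large enough that the right side is at least $g\gamma mK(0)$.

For the second moment, split each factor $2+N$ in Eq. (3) into its spontaneous and stimulated parts. The absorbed and stimulated plasmons form the Poisson process that defines $Z$. Given these, the spontaneous plasmons share the energy $y=q\Omega+Z$, with total rate $\gamma y_+^p$. Hence $Q=U-Z_<$, where $U$ is the energy of the spontaneous plasmons below $m$.

Singling out one or two spontaneous plasmons shows that the rate weighted by $U^2$ is

$$2g\gamma\int_0^m\omega\,(y-\omega)_+^p\,d\omega+4g^2\gamma\int_0^m\!\!\int_0^m(y-\omega-\omega')_+^p\,d\omega\,d\omega'\le C\gamma m^2y_+^p .$$

By independence, and because $\langle|Z_>|^p\rangle\le K(0)$,

$$\langle Z_<^2\,|\Omega+Z|^p\rangle\le Cm^2\big(m^p+\langle|Z_>|^p\rangle\big)\le Cm^2K(0).$$

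Together these give $\int Q^2dW\le C\gamma m^2K(0)$. Equation (B1) then yields $\sigma_1\ge c\gamma K(0)\ge c\gamma\Omega^p$. This completes the proof of Eq. (6).

## Appendix C: The Perturbation Series for a Linear Spectrum

Theorems 1 and 2 do not cover a strictly linear spectrum, for which the plasmon phases need not randomize. The following perturbative calculation, which is not used in either theorem, shows that the series of Ref. [2] fails to be proportional to $L$ in that case too. We take $g=2$ and $T_0=0$. The method resembles that used for two point contacts in series [15].

At order $D^2$, a term proportional to $L^2$ comes from pairs of impurities whose interaction does not decay with their separation. The four-point function survives at large separation only when the times at the two impurities differ by the plasmon flight time. One chiral branch then carries the disturbance from one impurity to the other, while the opposite branch arrives in its ground state.

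Consider collisions in an interval $dx$. Terms with both collision vertices on the same side of the density matrix conserve energy and return the ground state, so they only cancel the disconnected part. The remaining term multiplies the outgoing chiral correlator by $1+\delta\chi(t)$, where the free-boson four-point function gives

$$\delta\chi=6\gamma\,dx\int\frac{d\tau}{2\pi}\frac{e^{i\Omega\tau}}{(i\tau+0)^4}\int du\left[\left(1-\frac{t\tau}{(u-i0)(t+\tau-u-i0)}\right)^2-1\right].$$

The $u$ integral equals $4\pi i\,[\,t^2\tau^2(t+\tau)^{-3}-t\tau(t+\tau)^{-1}]$. Expanding in $t$ and integrating over $\tau$, we find

$$\delta\chi=4\pi\gamma\,dx\,\Omega^3\left[-it+\frac\Omega2(it)^2-\frac{\Omega^2}5(it)^3+\dots\right].$$

The linear term shifts the chemical potential of the branch. At fixed current it is already included in $\Omega$.

At the receiving impurity, the forward rate minus the backward rate is a residue at $t=0$:

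$$j=\frac{\partial^3}{\partial(it)^3}\Big[e^{i\Omega t}(1+\delta\chi)\Big]_{t=0}.$$

The quadratic and cubic terms of $\delta\chi$ therefore add $\frac{36\pi}5\gamma\,\Omega^5dx$ to $j$. Each point receives right movers from all impurities on its left and left movers from all those on its right, a total length $L$. Keeping the leading power of $L$ at each order,

$$I_B=\gamma L\Omega^3\left[1+\frac{36\pi}5\,\gamma L\Omega^2+\dots\right].$$

Random phases remove the cubic term of $\delta\chi$ and change $36\pi/5$ to $12\pi$, which agrees with Eqs. (11), (12) and (A2). In both cases the expansion parameter is $\gamma L\Omega^{2g-2}$, and it diverges as $L\to\infty$ at fixed current.
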